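\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{1-factorizations of random regular hypergraphs of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $1$-factorization of a hypergraph is a partition of its edges into perfect matchings. Ferber and Jain asked for which $d$ the uniformly random $d$-regular $k$-uniform hypergraph on $n$ vertices typically has one. We answer this question for every $k\ge 3$ and every $d=d(n)$, from bounded degrees up to the complete hypergraph: if $k\mid n$ and $d\geq 2$, then a $1$-factorization exists asymptotically almost surely precisely when $(d!)^k>d^{(k-1)d}$. This extends to all degrees a recent theorem of Frieze and P\'erez-Gim\'enez for fixed $d$. For $d\to\infty$ with $d\le n^{\eps}$, we also show that the number of $1$-factorizations is asymptotically log-normal. When $d=o(n^{k/2-1})$, the hypergraph has no switches of bounded size from which absorbers could be built. We show instead, by a second moment argument, that a sparse part of the hypergraph which has never been examined acts as an absorber.
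\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a family of $k$-element subsets (\emph{edges}) of a vertex set. A \emph{perfect matching} is a set of edges which partitions the vertex set, and a \emph{$1$-factorization} is a partition of the edges into perfect matchings. A nonempty $k$-graph on $n$ vertices can have a $1$-factorization only if it is regular and $k\mid n$. Baranyai \cite{Bar} proved that for the complete $k$-graph nothing more is needed.

Sparse graphs can be factorized with the help of K\"onig's theorem and alternating paths. In this way Ferber and Jain \cite{FJ} showed that good spectral expanders of even order and large degree have $1$-factorizations. Together with the results of Janson \cite{Jan} and of Molloy, Robalewska, Robinson and Wormald \cite{MRRW} for fixed degree, this settled the problem for random regular graphs of every degree at least $3$. Neither tool is available when $k\ge3$.

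\subsection{Almost all regular hypergraphs have 1-factorizations}

Let $H^k_{n,d}$ be a uniformly random $d$-regular $k$-graph on $[n]$. The last problem in \cite{FJ} asks for which $d$ this hypergraph typically has a $1$-factorization, and how many it has.

There has been progress at both ends of the range. For fixed $d$, Cooper, Frieze, Molloy and Reed \cite{CFMR} determined when a single perfect matching exists. Recently, Frieze and P\'erez-Gim\'enez \cite{FPG} proved the following, using an inequality of Bristiel and Caputo \cite{BC}. Here and below, $k\geq3$ is fixed, and \emph{a.a.s.} means with probability tending to $1$ as $n\to\infty$ through multiples of $k$.

\begin{theorem}[\cite{FPG}]\label{thm:fixed}
If $d$ is fixed and $(d!)^k>d^{(k-1)d}$, then $H^k_{n,d}$ is contiguous to the union of $d$ independent uniform perfect matchings. In particular, it a.a.s.\ has a $1$-factorization.
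\end{theorem}

At the other end, Keevash's theory of designs \cite{Kee} applies to suitably quasirandom $k$-graphs of density at least a very small negative power of $n$, and Cheng, Glock and Lane \cite{CGL} proved a minimum codegree version of Baranyai's theorem. The preprint \cite{Res} finds and counts $1$-factorizations under degree, incidence and exchange conditions. For the binomial random hypergraph, see the approximate packing theorem of Ferber and Vu \cite{FV} and the work on the chromatic index in \cite{CFSS}.

Our main result covers every degree. Let $d_k$ be the least integer $d\ge2$ with $(d!)^k>d^{(k-1)d}$. Thus $d_3=12$, $d_4=42$, and $d_k\sim e^k$ as $k\to\infty$.

\begin{theorem}\label{thm:main}
Let $k\ge3$. If $d=d(n)$ satisfies $d_k\le d\le\binom{n-1}{k-1}$, then a.a.s.\ $H^k_{n,d}$ has a $1$-factorization. If $2\le d<d_k$, then a.a.s.\ it has none.
\end{theorem}

The main work is in the range $1\ll d\le n^{k-1-\alpha}$, for a small constant $\alpha>0$. Exact decompositions are usually obtained from absorbers assembled out of small switches, that is, pairs of distinct matchings covering the same bounded set of vertices. A first moment computation shows that $H^k_{n,d}$ typically has no such pair when $d=o(n^{k/2-1})$. To our knowledge, $1$-factorizations were not known to exist for any growing degree in that range.

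\subsection{Counting 1-factorizations}

For degrees up to a small power of $n$, our proof gives the limiting distribution of the number of $1$-factorizations.

\begin{theorem}\label{thm:count}
For every $k\ge3$ there is $\eps>0$ with the following property. Suppose $d\to\infty$ and $d\le n^\eps$. Let $\Phi$ be the number of ordered $1$-factorizations of $H^k_{n,d}$, and put
\[
M=e^{(k-1)(d-1)/2}\,\frac{(d!)^n\,(n!)^d\,(dn/k)!}{(dn)!\,((n/k)!)^d}.
\]
Then $\log(\Phi/M)$ converges in distribution to a normal variable with mean $-(k-1)^2/8$ and variance $(k-1)^2/4$. In particular, a.a.s.\ $\Phi=\left((1+o(1))d/e^k\right)^{dn/k}$.
\end{theorem}

\subsection{Outline of the proof}

We reveal the edges of $H=H^k_{n,d}$ gradually, in such a way that the hidden part $R$ stays uniformly distributed subject to its degrees and to avoiding the revealed part $F$. In boundedly many rounds we arrange almost all of $F$ into perfect matchings (Proposition \ref{prop:cover}). At the end, $R$ has degrees about $n^\eps$, and the leftover $W\subseteq F$ has much smaller degrees. This stage follows the scheme of iterative absorption, introduced by Knox, K\"uhn and Osthus \cite{KKO}, and uses a coupling in the spirit of Dudek, Frieze, Ruci\'nski and \v{S}ileikis \cite{DFRS}.

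The central step is Proposition \ref{prop:complete}: whatever $W$ is, $W\cup R$ a.a.s.\ has a $1$-factorization. We prove it by the small subgraph conditioning method of Robinson and Wormald \cite{RW} and Janson \cite{Jan}. As in \cite{FPG}, large deviations are controlled by the Bristiel--Caputo inequality. There are three further difficulties.
\begin{itemize}
\item The number of colors grows, so the second moment is a sum over a lattice of growing dimension. We bound it by a Gaussian integral.
\item A fixed coloring of $W$ would break the symmetry between the colors. We average over a random coloring of $W$ with short-range dependence.
\item The probability that a random $k$-graph avoids $F$ can be nearly exponentially small. We show that it is not increased, beyond a factor $1+o(1)$, by planting any two colorings.
\end{itemize}

\section{Tools and auxiliary results}

We identify a $k$-graph with its edge set. We write $\Delta(G)$ for its maximum degree, $\Delta_2(G)$ for the maximum number of edges through two vertices, and $e_G(S_1,\dots,S_k)$ for the number of tuples in $S_1\times\dots\times S_k$ which form an edge. A \emph{neighbor} of a $(k-1)$-set $f$ is a vertex $x$ with $f+x\in G$. Implicit constants depend only on $k$, and \emph{w.v.h.p.} means with probability $1-n^{-\omega(1)}$. We use the Chernoff, Hoeffding and bounded differences inequalities freely.

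\subsection{Colorings, matchings and permanents}

\begin{theorem}[Molloy and Reed \cite{MR}]\label{thm:MR}
A $k$-graph with maximum degree $\Delta\geq2$ and $\Delta_2\le C$ has a proper edge coloring with $\Delta+O(\Delta^{1-1/k}C^{1/k}\log^4\Delta)$ colors.
\end{theorem}

\begin{theorem}[Frankston, Kahn, Narayanan and Park \cite{FKNP}]\label{thm:spread}
There is an absolute constant $K$ such that the following holds. Let $Q$ be a random subset of a finite set $X$, of size at most $\ell$, where $\ell\geq2$. Suppose $\P[T\subseteq Q]\le q^{|T|}$ for all $T\subseteq X$. Then a binomial random subset of $X$ of density at least $Kq\log\ell$ contains a possible value of $Q$ with probability at least $1/2$.
\end{theorem}

\begin{theorem}[Bristiel and Caputo \cite{BC}]\label{thm:BC}
Let $A$ be a nonnegative $r\times r$ matrix, $r\geq 2$, and let $0<\theta\le\frac{\log r!}{r\log r}$. Then
\[
\frac{\operatorname{per}A}{r!}\le\prod_{a}\Big(\frac1r\sum_bA_{ab}^{1/\theta}\Big)^{\theta}.
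\]
\end{theorem}

\begin{theorem}[Keevash \cite{Kee}]\label{thm:Kee}
For every $k$ there are $h\in\mathbb N$ and $\delta_0\in(0,1/5)$ such that the following holds for large $n$ divisible by $k$. If $G$ is a regular $k$-graph on $[n]$ in which any at most $h$ sets of size $k-1$ have at least $n^{1-\delta_0}$ common neighbors, then $G$ has a $1$-factorization.
\end{theorem}

This is the case of \cite[Theorem 7.9]{Kee}, on resolvable decompositions, in which the hypergraph being packed is a single edge. The divisibility and fractional decomposition hypotheses are then trivial, and extendability follows by embedding one vertex at a time.

For the rest of the paper, set
\[
\alpha=\frac{\delta_0}{2h},\qquad \eps=\frac{\alpha}{100k},\qquad \gamma=n^{-\eps/100}.
\]

\subsection{Random bijections}

Consider a set of \emph{points} and a set of \emph{slots}, divided into corresponding classes of equal sizes, all tending to infinity. Let $\pi$ be a uniformly random class-preserving bijection from points to slots. A \emph{pattern} $A$ is a nonempty class-preserving partial injection. We view it as a set of point--slot pairs and identify it with the event $A\subseteq\pi$. A family of patterns has \emph{load} at most $\delta$ if, for each point and each slot, the patterns using it have total probability at most $\delta$. We write $\overline{\cB}$ for the event that no member of $\cB$ occurs. The next lemma is a version of the method of Lu and Sz\'ekely \cite{LS}.

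\begin{lemma}\label{lem:pattern}
Let $\cA,\cB$ be disjoint families of patterns of size at most $2k$, whose union has load at most $\delta=o(1)$.
\begin{enumerate}[(a)]
\item $\P[\overline\cB]>0$, and every pattern $A$, of any size, satisfies $\P[A\mid\overline\cB]\le e^{O(\delta|A|)}\P[A]$.
\item Suppose that for each $A\in\cA$ we have $\sum\P[B\mid A]\le\delta$, where the sum is over all other $B\in\cA\cup\cB$ with $B\cap A\ne\emptyset$. Then
\[
\P[\overline\cA\mid\overline\cB]=\exp\Big(-(1+O(\delta))\sum_{A\in\cA}\P[A]\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Joining incompatible patterns gives a negative dependency graph \cite{LS}. The lopsided local lemma with weights $2\P[B]$ gives $\P[\overline\cB]>0$ and $\P[A\mid\overline\cB]\le\P[A]\prod(1-2\P[B])^{-1}$, where the product is over the $B\in\cB$ incompatible with $A$. This proves (a).

For (b), by the chain rule and (a) it suffices to show that $\P[\overline\cC\mid A]\ge(1-O(\delta))\P[\overline\cC]$ whenever $A\in\cA$ and $\cC\subseteq(\cA\cup\cB)\setminus\{A\}$. Force the pairs of $A$ into $\pi$ one at a time by transpositions. The result $\pi'$ has the law of $\pi$ conditioned on $A$. Each pair $(x,s)\in\pi'\setminus(\pi\cup A)$ comes from two pairs $(x,s_1),(x_1,s)\in\pi$, where $x_1$ and $s_1$ are used by $A$. Hence, if $B\subseteq\pi'$, then $\pi$ contains one of $O(1)$ patterns obtained from $B\setminus A$ by splitting some pairs in this way. A split in a class of size $m$ multiplies the probability of the pattern by $O(1/m)$.

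Now condition on $\pi\in\overline\cC$ and use (a) to bound the probability that $\pi'$ contains some $B\in\cC$. Those $B$ which meet $A$ contribute $O(\sum\P[B\mid A])=O(\delta)$. Any other $B$ needs a split in one of the $O(1)$ classes used by $A$. The patterns using a class of size $m$ have total probability at most $\delta m$, so these $B$ also contribute $O(\delta)$.
\end{proof}

\section{Properties of random regular hypergraphs}

Let $H=H^k_{n,d}$ and $p=d/\binom{n-1}{k-1}$. For distinct vertices $u,u'$, consider the $(k-1)$-sets $f$ avoiding both for which exactly one of $f+u$, $f+u'$ is an edge. By regularity, exactly half of these sets go with $u$. The \emph{trade} at $u,u'$ gives a uniformly random half of them to $u$ and the others to $u'$. It preserves the distribution of $H$. (This is the `curveball' move used for sampling binary matrices.)

\begin{lemma}\label{lem:typical}
For every $d$, the following hold a.a.s.
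\begin{enumerate}[(a)]
\item For all $s\geq1$ and all sets $S_1,\dots,S_k$ of size at most $s$,
\[
e_H(S_1,\dots,S_k)=p\prod_j|S_j|+O\big((\sqrt p\,s^{k-1}+s)\log n\big).
\]
\item Any at most $h$ sets of size $k-1$ have $\Omega(p^hn)-O(n^{2/3})$ common neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix pairwise disjoint sets $S_1',S_1,\dots,S_k$ of size at most $s$, with $|S_1'|=|S_1|$. Put $e=e_H(S_1,\dots,S_k)$ and $e'=e_H(S_1',S_2,\dots,S_k)$. Pair the vertices of $S_1$ with those of $S_1'$ and trade at each pair in turn. This does not change $e+e'$, and the contribution of a pair to $e-e'$ is affected only by its own trade. Given the past, the $i$th contribution is a sum of $y_i$ signs drawn without replacement from a balanced population, where the $y_i$ are determined by the initial $k$-graph and $\sum y_i\le e+e'$. Its moment generating function at $z$ is at most $e^{z^2y_i/2}$. Thus $|e-e'|\le t\sqrt{e+e'}$ except with probability $2e^{-t^2/2}$. By a union bound, a.a.s.\ $|\sqrt e-\sqrt{e'}|=O(\sqrt{s\log n})$ for all choices of $s$ and of the sets.

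Consider two tuples of pairwise disjoint sets with the same sizes, all at most $\min\{s,n/3k\}$. They are linked by $2k$ replacements as above, through a third tuple disjoint from both. The average of $e$ over all such tuples is $p\prod|S_j|$. Hence each has
\[
e=p\prod|S_j|+O\Big(\sqrt{ps^{k+1}\log n}+s\log n\Big),
\]
which suffices as $k\ge3$. For general sets, cut each into $O(1)$ pieces of size at most $n/3k$, and use $e_H(S_1,\dots,S_k)=k^k\,\E\, e_H(S_1\cap V_1,\dots,S_k\cap V_k)$ for a uniformly random partition $V_1,\dots,V_k$ of $[n]$. Tuples with a repeated vertex change the main term by $O(ps^{k-1})$.

(b) For a list $\mathbf f=(f_1,\dots,f_h)$ of $(k-1)$-sets, let $c(\mathbf f)$ be the number of common neighbors. Obtain $\mathbf f'$ by replacing a vertex $u$, in just one of the sets, by a vertex $u'$ which lies in none of them. Let $Y$ be the set of vertices $x\notin\{u'\}\cup\bigcup f_i$ such that for each $i$, either $f_i+x\in H$, or $u\in f_i$ and $f_i-u+u'+x\in H$. Then $|Y|\ge c(\mathbf f')-O(1)$, and $Y$ is invariant under the trade at $u,u'$.

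After this trade, $x\in Y$ is a common neighbor of $\mathbf f$ provided that at most $h$ specified sets go to $u$. Different $x$ specify different sets. A uniformly random half is the outcome of fair coins conditioned on an event of probability at least $n^{-k}$. So w.v.h.p.\ $c(\mathbf f)\ge2^{-h}c(\mathbf f')-n^{2/3}$ for all such $\mathbf f,\mathbf f'$. In $h(k-1)$ replacements we can reach any list of sets which are disjoint from each other and from those of $\mathbf f$. By regularity, a list of independent uniform sets has $p^hn-O(1)$ common neighbors on average, and it is of this kind with probability $1-O(1/n)$. The claim follows.
\end{proof}

Given a $k$-graph $F$, call a random $k$-graph $R$ \emph{fresh} if it is uniform among the $k$-graphs disjoint from $F$ for which $F\cup R$ is $d$-regular.

\begin{lemma}\label{lem:edge}
Let $d\le n^{k-1-\alpha}$. Suppose $R$ is fresh and all its degrees are $(1+O(\gamma))r$, where $r\ge n^\eps/2$. Put $q=r/\binom{n-1}{k-1}$.
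\begin{enumerate}[(a)]
\item Every $k$-set $e\notin F$ satisfies $\P[e\in R]=(1+O(\gamma))q$.
\item For each $g:\binom{[n]}k\to[0,1]$, w.v.h.p.\ $\sum_{e\in R}g(e)\le(1+O(\gamma))q\sum_eg(e)+2\gamma^{-2}$. In particular, w.v.h.p.\ $\Delta_2(R)=O(r/n+\gamma^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $k\times k$ arrays of distinct vertices whose first row is $e$, in a fixed order. A forward switching is such an array with all rows in $R$ and no column in $F\cup R$; it replaces the rows by the columns. A backward switching is the reverse operation.

If $e\in R$, choose the other rows as independent uniform ordered edges of $R$. Each entry takes any given value with probability at most $2/n$. So the array is a forward switching except with probability $O(1/n+d/n^{k-1})=O(\gamma)$, and there are $(1+O(\gamma))((k-1)!\,nr)^{k-1}$ forward switchings. The number of backward switchings is at most the number of ways to choose the columns from $R$, namely $(1+O(\gamma))((k-1)!\,r)^k$. Double counting gives the upper bound in (a). Moving edges from $R$ to $F$ one at a time, we get
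\begin{equation}\label{eq:multi}
\P[e_1,\dots,e_t\in R]\le((1+O(\gamma))q)^t\qquad\text{for distinct $e_1,\dots,e_t$ and }t\le2\gamma^{-2}.
\end{equation}

For the lower bound, we use \eqref{eq:multi} to bound the expected number of choices of columns which are not backward switchings. Choices in which two columns are the same edge contribute $O(r^{k-1}/n)$. Other choices with a repeated vertex or with a row in $F$ contribute $O(n^{k(k-1)-\alpha}q^k)$. The remaining ones have a row in $R$, and contribute $O(n^{k(k-1)}q^{k+1})$. Each term is $O(\gamma r^k)$, which proves (a).

For (b), let $X=\sum_{e\in R}g(e)$ and $t=\lceil\gamma^{-2}\rceil$. The sum of $g(e_1)\cdots g(e_t)$ over tuples of distinct edges of $R$ is at least $(X-t)_+^t$. By \eqref{eq:multi}, its mean is at most $\mu^t$ for some $\mu=(1+O(\gamma))q\sum g$. So $\P[X>(1+\gamma)\mu+t]\le(1+\gamma)^{-t}$.
\end{proof}

\section{Completion}

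\begin{definition}
A $k$-graph $F$ on $[n]$ is \emph{flat} if $\Delta_2(F)\le n^{k-2-\alpha/2}$ and there is $p\in[0,n^{-\alpha/2}]$ such that, for all $s\geq1$ and all sets $S_1,\dots,S_k$ of size at most $s$,
\[
\Big|e_F(S_1,\dots,S_k)-p\prod_j|S_j|\Big|\le n^{2\eps}(\sqrt p\,s^{k-1}+s).
\]
\end{definition}

The empty $k$-graph is flat, with $p=0$.

\begin{proposition}\label{prop:complete}
Let $D\to\infty$ be an integer with $D\le2n^\eps$. Let $F$ be flat, and let $W\subseteq F$ satisfy $\Delta(W)\le D^{1/10}$. Assume that $W=\emptyset$ or $D\ge n^\eps/2$. Let $R$ be uniform among the $k$-graphs disjoint from $F$ for which $W\cup R$ is $D$-regular. Then a.a.s.\ $W\cup R$ has a $1$-factorization.
\end{proposition}

The proof occupies this section, and all its estimates are uniform in $F$ and $W$. Put
\[
w=D^{1/10},\quad r_v=D-d_W(v),\quad N=\sum_vr_v,\quad \kappa=\frac1N\sum_vr_v(r_v-1),\quad\tau=\frac{k-1}2.
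\]
We work in the configuration model. Each vertex $v$ has $r_v$ points, there are $N/k$ \emph{boxes} of $k$ slots each, and $\pi$ is a uniformly random bijection from points to slots. Each box gives an edge. A box is \emph{forbidden} if this edge lies in $F$, and a \emph{loop} is a pair of points of one vertex in one box. Let $\cF$ be the event that no box is forbidden, and $\cE$ the event that $\cF$ holds and there is no loop.

\subsection{Coloring the leftover}

Give each edge of $W$ a list of $\lceil10/\eps\rceil$ independent uniform colors from $[D]$. The edge takes the first color in its list which is not in the list of any other edge meeting it, if there is one. Each edge stays uncolored with probability at most $n^{-3}$. Let the \emph{palette} $P_v$ be a uniformly random $r_v$-subset of the colors not used at $v$; there is no choice if all edges at $v$ are colored. Denote the whole outcome by $\omega$.

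The law of $\omega$ is invariant under permutations of the colors. Each palette shares random inputs with $O(w^3)$ others. So $[n]$ splits into $O(w^3)$ groups, in each of which the palettes are mutually independent. Let $\omega'$ be an independent copy of $\omega$; primes always refer to this copy. Hoeffding's inequality in each group gives, for any functions $f_v$ bounded by $1$,
\begin{equation}\label{eq:conc}
\P\Big[\Big|\sum_v\big(f_v(P_v,P_v')-\E f_v(P_v,P_v')\big)\Big|>n^{0.6}\Big]\le\exp(-n^{0.1}).
\end{equation}
Let $n_a$ count the palettes containing $a$, and $n_{ab}$ those containing both $a$ and $b$, for $a\neq b$. Call $\omega$ \emph{good} if all edges of $W$ are colored and
\[
n_a=\frac ND\pm n^{0.6},\qquad n_{ab}=\frac{\kappa N}{D(D-1)}\pm n^{0.6}\qquad\text{for all }a\ne b.
\]
Then $\omega$ is a.a.s.\ good. In that case all these numbers are $(1+o(1))n$, and $k\mid n_a$.

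Given $\omega$, color the points of each vertex $v$ by an independent uniform bijection onto $P_v$. Denote $\omega$ together with this coloring by $x$. We say that $\pi$ \emph{respects} $x$ if every box is monochromatic. A coloring with class sizes $\mathbf s=(s_i)$ is respected with probability
\[
\phi(\mathbf s)=\frac{(N/k)!}{N!}\prod_i\frac{s_i!}{(s_i/k)!},
\]
which we interpret as $0$ unless $k$ divides every $s_i$. With $\mathbf n=(n_a)$, define
\[
Z(\pi)=\E_x\left[\frac{\one\{\omega\text{ is good and }\pi\text{ respects }x\}}{\phi(\mathbf n)}\right].
\]
If $Z(\pi)>0$, then $\pi$ has no loop, and $W$ together with the edges given by $\pi$ has a proper edge coloring with $D$ colors. This is a $1$-factorization.

For good $\omega,\omega'$, let $\P_x$ be the law of $\pi$ conditioned on respecting $x$, and $\P_{x,x'}$ its law conditioned on respecting both $x$ and $x'$, when this is possible. Up to relabeling the boxes, these are uniform class-preserving bijections. The classes are colors and pairs of colors, respectively.

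\subsection{Forbidden edges and short cycles}

Let $\cB$ be the family of patterns which fill one box with an edge of $F$. Since $\Delta(F)\le n^{k-1-\alpha/2}$, this family has load $O(n^{-\alpha/2})$ under both $\P$ and $\P_x$. Put $\rho=(1-p)^{N/k}$.

\begin{lemma}\label{lem:forbid}
Uniformly in $x,x'$, we have $\P[\cF]\sim\rho$, $\P_x[\cF]\sim\rho$ and $\P_{x,x'}[\cF]\le(1+o(1))\rho$.
\end{lemma}

\begin{proof}
Any set of $s\ge k$ points splits into $D$ layers, each with at most one point per vertex. Apply flatness to all $D^k$ tuples of layers. It follows that the proportion of $k$-subsets of this set which give an edge of $F$ is
\[
p+O\big(n^{(k+2)\eps}(\sqrt p/s+1/s^2)\big).
\]
In each of the three models there are at most $D^2$ classes. Fill the boxes of each class one at a time, until fewer than $s_0=n^{\alpha/4}$ of its points remain. The error terms above add up to $O(D^2n^{(k+2)\eps-\alpha/4}\log n)=o(1)$. At most $D^2s_0$ boxes are left, and $pD^2s_0=o(1)$. So the probability that none of the filled boxes is forbidden is $(1+o(1))\rho$. This gives all three upper bounds. Under $\P$ or $\P_x$, Lemma \ref{lem:pattern}(a) shows that, conditioned on this event, some remaining box is forbidden with probability $O(D^2s_0n^{-\alpha/2})=o(1)$.
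\end{proof}

A \emph{$2$-cycle} is a pattern which places a point of each of two distinct vertices in each of two distinct boxes. Let $X$ be the number of $2$-cycles, and put $\lambda=\tau^2\kappa^2$ and $Y=(X-\lambda)/\sqrt\lambda$.

\begin{lemma}\label{lem:cycles}
We have $\P[\cE]\sim\rho e^{-\tau\kappa}$. Under $\P[\,\cdot\mid\cE]$, there is a.a.s.\ no repeated edge, and $Y$ converges in distribution to $\mathcal N(0,1)$. Under $\P_x[\,\cdot\mid\cF]$, uniformly in $x$, it converges to $\mathcal N(\tau,1)$.
\end{lemma}

\begin{proof}
We check that loops, $2$-cycles and $\cB$ satisfy the hypotheses of Lemma \ref{lem:pattern}, under both $\P$ and $\P_x$, with $\delta=O(n^{-\alpha/2})$. View a pattern as a bipartite multigraph whose nodes are vertices and boxes. When a pattern is extended, a new node can be chosen in at most $nD$ ways. A new pair joining given nodes can be chosen in at most $kD$ ways, and occurs with probability $O(1/n)$. A cycle through a given node adds more pairs than nodes. So does a cycle which meets, but differs from, a given cycle. Hence loops and $2$-cycles contribute $O(D^7/n)$ to the load and to the sum in Lemma \ref{lem:pattern}(b). A box with two prescribed points is forbidden with probability $O(\Delta_2(F)/n^{k-2})=O(n^{-\alpha/2})$, which bounds the contribution of $\cB$ to that sum.

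Under $\P$, the expected numbers of loops and of $2$-cycles are $\tau\kappa+o(1)$ and $\lambda+o(1)$. Since $\delta D^2=o(1)$, the estimate for $\P[\cE]$ follows from Lemmas \ref{lem:pattern}(b) and \ref{lem:forbid}. A repeated edge has $k+2$ nodes and $2k$ pairs, so by Lemma \ref{lem:pattern}(a) one exists with conditional probability $O(D^{3k+2}n^{2-k})=o(1)$. Under $\P_x$, the expected number of $2$-cycles is
\[
\sum_{a<b}\binom{n_{ab}}2\frac{(k-1)^2}{(n_a-1)(n_b-1)}=\lambda^*+o(1),\qquad\text{where }\lambda^*=\frac{\lambda D}{D-1}=\lambda+(\tau+o(1))\sqrt\lambda.
\]

For $z\in[0,1]$, put each $2$-cycle into $\cA$ independently with probability $z$. Apply Lemma \ref{lem:pattern}(b), with the loops added to $\cB$, and average over $\cA$. This gives
\[
\E[(1-z)^X\mid\cE]=e^{-z\lambda+o(1)},
\]
and the same formula with $\lambda^*$ holds under $\P_x[\,\cdot\mid\cF]$. Take $1-z=e^{-t/\sqrt\lambda}$ for fixed $t\ge0$. The mean of $e^{-tY}$ tends to $e^{t^2/2}$ in the first model and to $e^{t^2/2-t\tau}$ in the second. Convergence of moment generating functions on an interval implies convergence in distribution \cite{MRS}.
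\end{proof}

\subsection{The second moment}

For independent $x,x'$, let $S_{ab}$ be the number of points colored $a$ by $x$ and $b$ by $x'$.

\begin{lemma}\label{lem:second}
We have
\[
\Gamma:=\E_{x,x'}\left[\one\{\omega,\omega'\text{ good}\}\frac{\phi(S)}{\phi(\mathbf n)\phi(\mathbf n')}\right]\le\exp(\tau\kappa+\tau^2+o(1)).
\]
\end{lemma}

\begin{proof}
Let $V$ be the space of $D\times D$ matrices with zero row and column sums, with the Euclidean norm, and let $\nu=(D-1)^2$ be its dimension. Put $\beta=1-1/k$ and $\sigma^2=N/D^2$. Given $\omega,\omega'$, we have $S=\sum_v\Pi_v$, where the $\Pi_v$ are the matrices of independent uniform bijections $P_v\to P_v'$. Define
\[
m=\E[S\mid\omega,\omega']=\sum_v\frac{\one_{P_v}\otimes\one_{P_v'}}{r_v},\qquad m^0=\frac{\mathbf n\otimes\mathbf n'}N,\qquad y=\frac{S-m^0}\sigma,\qquad\mu=\frac{m-m^0}\sigma.
\]
Then $y,\mu\in V$. For good $\omega,\omega'$ we have $m^0_{ab}=(1+O(n^{-0.4}))\sigma^2$ and $0<m_{ab}\le2m^0_{ab}$. Write $I(S\|m)=\sum S_{ab}\log(S_{ab}/m_{ab})$ and $I=I(S\|m^0)$.

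For positive multiples $s$ of $k$, Stirling's formula gives $s!/(s/k)!=\sqrt k\,(s/e)^{\beta s}k^{s/k}e^{O(1/s)}$. So the ratio in the definition of $\Gamma$ is always at most $e^{\beta I+O(D^2)}$. Call $S$ \emph{central} if $I\le D^2\log^2n$. Since $\sum(\sqrt{S_{ab}}-\sqrt{m^0_{ab}})^2\le I$, a central $S$ has $|y|=O(D\log n)$, and then $I=|y|^2/2+o(1)$. Thus, for central $S$,
\begin{equation}\label{eq:central}
\frac{\phi(S)}{\phi(\mathbf n)\phi(\mathbf n')}=(1+o(1))\,k^{\nu/2}e^{\beta|y|^2/2}\,\one\{k\mid S\},
\end{equation}
where $k\mid S$ means that $k$ divides every entry.

\medskip\noindent\emph{Step 1: the palettes hardly move the mean.} We claim that for each constant $C$,
\begin{equation}\label{eq:mu}
\E\big[\one\{\omega,\omega'\text{ good}\}e^{C|\mu|^2}\big]\le1+o(1).
\end{equation}
The vectors $\xi_v=\one_{P_v}-(r_v/D)\one$ have mean zero and satisfy $|\xi_v|^2\le w$. Moreover,
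\[
m-m^0=\sum_v\frac{\xi_v\otimes\xi_v'}{r_v}-\frac1N\Big(\sum_v\xi_v\Big)\otimes\Big(\sum_v\xi_v'\Big).
\]
For good $\omega,\omega'$, the last term has norm $o(\sigma)$. Within one group of vertices, the first sum consists of independent centered vectors of norm at most $2w/D$. The norm of their sum has mean at most $2\sqrt n\,w/D$, and by bounded differences it is subgaussian at this scale. Add up the $O(w^3)$ groups and divide by $\sigma\sim\sqrt{n/D}$. The resulting subgaussian norm is $O(w^4/\sqrt D)=o(1)$, which proves \eqref{eq:mu}.

\medskip\noindent\emph{Step 2: non-central terms.} Fix constants $\beta<\beta'<\theta<1$ and good $\omega,\omega'$. For a possible value $T$ of $S$, put $A_{ab}=(T_{ab}/m_{ab})^\theta$. As $r_v\to\infty$, Theorem \ref{thm:BC} applies at each vertex. Together with $z\le e^{z-1}$, it gives
\[
\P[S=T\mid\omega,\omega']\,e^{\theta I(T\|m)}\le\E\Big[\prod A_{ab}^{S_{ab}}\,\Big|\,\omega,\omega'\Big]\le\prod_v\prod_{a\in P_v}\Big(\frac1{r_v}\sum_{b\in P_v'}\frac{T_{ab}}{m_{ab}}\Big)^\theta\le e^{\theta(\sum T_{ab}-N)}=1.
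\]
Let $u_{ab}=m_{ab}/m^0_{ab}\le2$ and $t=\theta/(\theta-\beta')$. Then
\[
\beta'I(T\|m^0)-\theta I(T\|m)=(\theta-\beta')\sum T_{ab}\log\frac{m^0_{ab}u_{ab}^t}{T_{ab}}\le(\theta-\beta')\sum m^0_{ab}(u_{ab}^t-1)=O(|\mu|^2),
\]
where the last step uses $\sum m^0_{ab}(u_{ab}-1)=0$. There are $n^{O(D^2)}$ matrices $T$. So by \eqref{eq:mu}, the non-central terms contribute at most $n^{O(D^2)}\exp(-(\beta'-\beta)D^2\log^2n)=o(1)$ to $\Gamma$.

\medskip\noindent\emph{Step 3: the covariance.} Let $\Sigma$ be the covariance operator of $y$ on $V$, given $\omega,\omega'$. The covariance of $\Pi_v$ has trace $r_v-1$. The mean of $\Sigma$ commutes with separate permutations of rows and columns, and these act irreducibly on $V$. So $\E\Sigma=(1+\zeta)\mathrm{Id}$, where $1+\zeta=(N-n)/(\nu\sigma^2)$. With $r=N/n$, this gives
\begin{equation}\label{eq:zeta}
\nu\zeta=r-1-(D-r)^2/r=\kappa+o(1),\qquad\nu\zeta^2=1+o(1),\qquad\nu\zeta^3=o(1).
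\end{equation}
Apply \eqref{eq:conc} to each entry of the covariance matrix of $S$. Except with probability $D^4\exp(-n^{0.1})$, we get $\|\Sigma-\E\Sigma\|\le n^{-0.3}$. By \eqref{eq:central}, the exceptional pairs $\omega,\omega'$ contribute $o(1)$ to the central part of $\Gamma$. From now on, fix a good pair which is not exceptional.

\medskip\noindent\emph{Step 4: central terms.} Let $g$ be a standard Gaussian vector in $V$, and put $L=D\log^2n$. For central $S$,
\[
\E_g\big[\one\{|g|\le L\}e^{\sqrt\beta\langle g,y\rangle}\big]=e^{\beta|y|^2/2}\,\P_g[|g+\sqrt\beta y|\le L]=(1-o(1))e^{\beta|y|^2/2}.
\]
So the central terms contribute at most
\begin{equation}\label{eq:HS}
(1+o(1))k^{\nu/2}\,\E_g\Big[\one\{|g|\le L\}\,\E_S\big[\one\{k\mid S\}e^{\sqrt\beta\langle g,y\rangle}\big]\Big].
\end{equation}
Fix $g$ with $|g|\le L$. Then $|\langle g,\Pi_v\rangle|/\sigma\le n^{-0.4}$. Taylor expansion at each vertex gives
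\[
\E_S\, e^{\sqrt\beta\langle g,y\rangle}=\exp\big(\sqrt\beta\langle g,\mu\rangle+\beta(1+\zeta)|g|^2/2+o(1)\big).
\]

Tilt the law of $S$ by $e^{\sqrt\beta\langle g,y\rangle}$. The $\Pi_v$ remain independent, and the probability of each value of $\Pi_v$ changes by a factor of at most $2$. Let $\chi$ be a nontrivial character of the group $\mathbb Z_k^\nu$ formed by the entries with $a,b<D$, say nontrivial on the entry $(a,b)$. At least $n/2$ vertices have $a,D\in P_v$ and $b,D\in P_v'$. At such a vertex, pair each bijection having $a\mapsto b$ and $D\mapsto D$ with the one in which these two images are swapped. The paired bijections have total probability $\Omega(D^{-2})$, and within a pair the values of $\chi$ differ by a nontrivial $k$th root of unity. So $|\E\chi(\Pi_v)|\le1-\Omega(D^{-2})$, and $|\E\chi(S)|\le e^{-\Omega(n/D^2)}$. By Fourier inversion, the tilted probability that $k\mid S$ is at most $(1+o(1))k^{-\nu}$.

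Insert these two estimates into \eqref{eq:HS}, drop the restriction on $g$, and integrate. As $1-\beta(1+\zeta)=(1-(k-1)\zeta)/k$, the powers of $k$ cancel. The result is at most
\[
(1+o(1))\,(1-(k-1)\zeta)^{-\nu/2}\,e^{O(|\mu|^2)}.
\]
By \eqref{eq:zeta}, the middle factor is $\exp(\tau\kappa+\tau^2+o(1))$. Averaging over $\omega,\omega'$ with \eqref{eq:mu} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complete}]
Let $\widetilde\E$ denote expectation conditioned on $\cE$, and let $\widetilde Z=Z/\widetilde\E Z$. Recall that $Z\one_\cE=Z\one_\cF$. By Lemma \ref{lem:forbid},
\[
\E[Z\one_\cE]\sim\rho,\qquad\E[Z^2\one_\cE]\le(1+o(1))\rho\,\Gamma.
\]
Lemmas \ref{lem:cycles} and \ref{lem:second} now give
\begin{equation}\label{eq:moments}
\widetilde\E Z\sim e^{\tau\kappa},\qquad\widetilde\E\widetilde Z^2\le e^{\tau^2}+o(1).
\end{equation}
The measure with density $\widetilde Z$ with respect to $\P[\,\cdot\mid\cE]$ is a mixture of the measures $\P_x[\,\cdot\mid\cF]$. So under this measure, $Y$ tends to $\mathcal N(\tau,1)$.

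Let $f(t)=e^{\tau t-\tau^2/2}$ be the density of $\mathcal N(\tau,1)$ with respect to $\mathcal N(0,1)$, and put $f_K=\min\{f,K\}$. For a standard normal variable $G$ we have $\E f(G)^2=e^{\tau^2}$. Expanding the square, we get
\[
\limsup_{n\to\infty}\widetilde\E\big(\widetilde Z-f_K(Y)\big)^2\le\E\big(f(G)-f_K(G)\big)^2.
\]
The right side tends to $0$ as $K\to\infty$. Therefore, conditioned on $\cE$,
\begin{equation}\label{eq:limit}
\widetilde Z\longrightarrow e^{\tau G-\tau^2/2}\quad\text{in distribution}.
\end{equation}
In particular, a.a.s.\ $Z>0$. By Lemma \ref{lem:cycles}, we may further condition on having no repeated edge. Every $k$-graph with degrees $r_v$ arises from the same number of bijections, so $\pi$ then gives exactly the law of $R$.
\end{proof}

\section{Finding perfect matchings which almost cover $H$}

\begin{proposition}\label{prop:cover}
Let $2n^\eps\le d\le n^{k-1-\alpha}$ and $H=H^k_{n,d}$. There is a randomized procedure which reveals a set $F\subseteq H$ such that, conditioned on everything revealed, $R=H\setminus F$ is fresh. Moreover, a.a.s.\ all degrees of $R$ are $(1+o(1))n^\eps$, and the procedure partitions $F$ into perfect matchings and a $k$-graph $W$ with $\Delta(W)\le2n^{0.09\eps}$.
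\end{proposition}

\begin{proof}
We use two ways of revealing edges.
\begin{itemize}
\item \emph{Thinning for time $T$.} Give each hidden edge an independent exponential clock of rate $1$. Up to time $T$, reveal each edge when its clock rings.
\item \emph{Trimming with parameters $(t_v)$.} Mark each pair $(v,e)$, with $e$ hidden and $v\in e$, independently with probability $t_v$. Reveal the edges which carry a mark.
\end{itemize}
In either case, the likelihood of an observation is the same for all hidden $k$-graphs consistent with it, since it depends only on the revealed edges and on the degrees. So both operations preserve freshness. All other choices will depend only on what has been revealed and on independent coins.

Put
\[
\eta=\gamma^{1/(2k^2)},\qquad D_i=d\eta^{i/2},\qquad r_i=n^\eps+D_{i+1},\qquad s_i=D_i^{2/3}.
\]
We say that we are in \emph{state $i$} if the revealed part $F_i$ and the hidden part $R_i$ satisfy the following.
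\begin{enumerate}[(C1)]
\item All degrees of $R_i$ are $r_i\pm s_i$.
\item $F_i$ is partitioned into perfect matchings and a $k$-graph $W_i$ with all degrees in $[D_i/3,2D_i]$.
\item $\Delta_2(W_i)\le\gamma D_i$.
\end{enumerate}
Thinning $H$ for time $\log(d/r_0)$ and taking $W_0=F_0$ w.v.h.p.\ leads to state $0$, by Chernoff's inequality and Lemma \ref{lem:edge}(b). We stop at the first $i$ with $D_i\le\gamma^{-9}=n^{0.09\eps}$, where the conclusion holds. This $i$ is $O(1)$. So it suffices to pass w.v.h.p.\ from state $i$ to state $i+1$ when $D_i>\gamma^{-9}$. In this case $\gamma^{-6}\le s_i\le\gamma^2D_{i+1}$.

\medskip\noindent\emph{Step 1: coloring.} Color $W_i$ by Theorem \ref{thm:MR}. Since $W_i\cup R_i$ is regular, the degrees of $W_i$ differ by at most $2s_i$. So there are at most $3D_i$ colors, and each vertex misses at most $2s_i+O(\gamma^{1/k}D_i\log^4n)\le\eta^kD_i$ of them. Uncolor each edge independently with probability $\eta$. Let $U_c$ be the set of vertices which now miss color $c$, and note that $k$ divides $|U_c|$. The following hold w.v.h.p.
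\begin{itemize}
\item The uncolored edges form a $k$-graph with $\Delta=O(\eta D_i)$ and $\Delta_2=O(\eta\gamma D_i)$.
\item Each $U_c$ has size at least $\eta n/2$, and each vertex lies in $O(\eta D_i)$ of these sets.
\item Each $k$-set is contained in at most $J=O(\eta^kD_i)$ of the sets $U_c$.
\end{itemize}
To see the last claim, fix a $k$-set $e$. At most $k\eta^kD_i$ colors were missing at a vertex of $e$, and at most $k^2\gamma D_i$ appeared on an edge meeting $e$ twice. For the other colors, the events $e\subseteq U_c$ are independent and have probability $\eta^k$.

\medskip\noindent\emph{Step 2: evening out the degrees.} Trim with $t_v=1-(r_i-s_i)/d_{R_i}(v)$. For a $(k-1)$-set $f$, put $g(f)=1-\prod_{u\in f}(1-t_u)$. Then $0\le g\le b:=3ks_i/r_i$. Let $\bar g$ be the average of $g$ over all $(k-1)$-sets. Apply Lemma \ref{lem:edge}(b) to both $g(e-v)/b$ and $1-g(e-v)/b$ on the $k$-sets $e\ni v$. It follows that w.v.h.p., for every $v$,
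\[
\sum_{e\in R_i:\,v\in e}g(e-v)=r_i\bar g+O(\gamma s_i).
\]
Given such an $R_i$, the expected hidden degree of $v$ after trimming is
\[
(1-t_v)\sum_{e\in R_i:\,v\in e}(1-g(e-v))=r'+O(\gamma s_i),\qquad\text{where }r'=r_i-s_i-r_i\bar g=r_i-O(s_i).
\]
Edges are revealed independently, and $O(s_i)$ are expected at each vertex. So w.v.h.p.\ all hidden degrees are now $r'+O(\gamma s_i)$. Let $F'$ be the set of all edges revealed so far.

\medskip\noindent\emph{Step 3: revealing a reserve.} Thin for time $T=\log(r'/r_{i+1})$. Note that $r'-r_{i+1}\sim D_{i+1}$. So w.v.h.p.\ $(1+o(1))D_{i+1}$ edges are revealed at each vertex, and the hidden degrees become
\[
r_{i+1}+O\big(\gamma s_i+\sqrt{D_{i+1}}\log n\big)=r_{i+1}\pm s_{i+1}.
\]
This gives (C1).

We have $T\ge T_0:=D_{i+1}/(2r_i)$ and $T_0\le1/2$. W.v.h.p., at all times $t\le T_0$, all hidden degrees are $(1\pm\gamma)r_ie^{-t}$. Given the history, a $k$-set $e$ which is not yet revealed is revealed at a rate equal to its conditional probability of being a hidden edge. While the degree condition holds, this rate is at least $\Lambda:=r_i/n^{k-1}$, by Lemma \ref{lem:edge}(a). When $e$ is revealed, \emph{accept} it with probability $\Lambda$ divided by this rate. Once $e$ has been revealed (from the start, if $e\in F'$), or once the degree condition has failed, generate further acceptances of $e$ by an auxiliary Poisson process of rate $\Lambda$.

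The acceptance processes have constant intensity $\Lambda$ and no common jumps, so they are independent Poisson processes. Thus, conditioned on Steps 1 and 2, the $k$-sets accepted by time $T_0$ form a binomial random $k$-graph $B$ of density $1-e^{-\Lambda T_0}\ge D_{i+1}/(3n^{k-1})$. W.v.h.p.\ every member of $B\setminus F'$ is an edge of $H$ revealed in this step.

\medskip\noindent\emph{Step 4: completing the color classes.} Assign each $e\in B$ independently to at most one color, choosing each $c$ with $e\subseteq U_c$ with probability $1/J$. Color $c$ receives a binomial random $k$-graph $B_c$ on $U_c$, of density
\[
\Omega(\eta^{1/2-k}n^{1-k})=\Omega(\eta^{-1/2}|U_c|^{1-k}).
\]
Consider a uniformly random partition of $U_c$ into $k$-sets, conditioned on using no member of $F'$. Lemma \ref{lem:pattern}(a) applies to it, with load $O(d/|U_c|^{k-1})=o(1)$. So it contains any $j$ given $k$-sets with probability at most $(C|U_c|^{1-k})^j$, for a constant $C$. Now $B_c$ contains the union of $\lceil\log^2n\rceil$ independent binomial $k$-graphs, each dense enough for Theorem \ref{thm:spread}. Hence w.v.h.p.\ $B_c\setminus F'$ contains a perfect matching of $U_c$ for every $c$. Adding it to the edges of color $c$ gives a perfect matching of $H$, and these matchings are disjoint.

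Let $W_{i+1}$ consist of the edges uncolored in Step 1 and the unused edges revealed in Steps 2 and 3. As $\eta D_i+s_i=o(D_{i+1})$, its degrees are $(1+o(1))D_{i+1}$, which gives (C2). Finally, by Lemma \ref{lem:edge}(b), w.v.h.p.
\[
\Delta_2(W_{i+1})\le O(\eta\gamma D_i)+\Delta_2(R_i)=O(\eta\gamma D_i+r_i/n+\gamma^{-2})\le\gamma D_{i+1}.
\]
This is (C3).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:count}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality $(d!)^k>d^{(k-1)d}$ is equivalent to
\[
\sum_{j=1}^{d-1}\log(j+1)>(k-1)\sum_{j=1}^{d-1}j\log(1+1/j).
\]
The ratio $j\log(1+1/j)/\log(j+1)$ decreases to $0$, so the inequality holds for all $d\ge d_k$. Also, $(d!)^k\ne d^{(k-1)d}$ for $d\ge2$. This is clear for $d=2$, and for $d\ge3$ a prime factor of $d-1$ divides only one side.

Let $2\le d<d_k$. In the configuration model, the expected number of ordered $1$-factorizations is
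\[
(d!)^n\phi(n,\dots,n)=n^{O(1)}\big(d!/d^{(k-1)d/k}\big)^n=o(1).
\]
For fixed $d$, the model has no loop or repeated edge with probability bounded away from zero \cite{CFMR}. So a.a.s.\ $H^k_{n,d}$ has no $1$-factorization.

Now let $d\ge d_k$. Passing to subsequences, we may assume that we are in one of four cases.

\emph{Case 1: $d$ is constant.} Apply Theorem \ref{thm:fixed}.

\emph{Case 2: $d\to\infty$ and $d\le2n^\eps$.} Apply Proposition \ref{prop:complete} with $W=F=\emptyset$ and $D=d$.

\emph{Case 3: $2n^\eps\le d\le n^{k-1-\alpha}$.} Run the procedure of Proposition \ref{prop:cover}. It a.a.s.\ partitions $H$ into perfect matchings and a $D$-regular $k$-graph $W\cup R$, where $D\sim n^\eps$ and $\Delta(W)\le D^{1/10}$. By Lemma \ref{lem:edge}(b), a.a.s.\ $\Delta_2(F)\le\Delta_2(H)=O(n^{k-2-\alpha})$. Also $e_R(S_1,\dots,S_k)=O(Ds)$ for sets of size at most $s$. So Lemma \ref{lem:typical}(a) shows that $F$ is a.a.s.\ flat. Whether $F$, $W$ and $D$ satisfy the hypotheses of Proposition \ref{prop:complete} is determined by the revealed information. Conditioned on this information $R$ is fresh, and so has the law required there. Hence $W\cup R$, and with it $H$, a.a.s.\ has a $1$-factorization.

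\emph{Case 4: $d\ge n^{k-1-\alpha}$.} Here $p^h\ge n^{-\delta_0/2}$. Apply Lemma \ref{lem:typical}(b) and Theorem \ref{thm:Kee}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $W=F=\emptyset$ and $D=d$ in the proof of Proposition \ref{prop:complete}. Then $\omega$ is always good, $\kappa=d-1$, and $\Phi=(d!)^n\phi(n,\dots,n)Z$. By \eqref{eq:moments}, $\Phi/M=(1+o(1))\widetilde Z$, so the limit law is \eqref{eq:limit}. Stirling's formula gives $M=((1+o(1))d/e^k)^{dn/k}$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}
\item Theorem \ref{thm:main} settles the existence question of \cite{FJ} for all degrees, but Theorem \ref{thm:count} answers the counting question only for $d\le n^\eps$. We expect that $\Phi=((1+o(1))d/e^k)^{dn/k}$ whenever $d\to\infty$, and it would be interesting to find the fluctuations of $\Phi$ for larger $d$.
\item Unlike the argument of Ferber and Jain for graphs, our proof gives no efficient algorithm. Can a $1$-factorization of $H^k_{n,d}$ be found in polynomial time for some $d_k\le d=o(n^{k/2-1})$?
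\item In Proposition \ref{prop:complete}, the leftover $W$ is chosen before $R$. Does a typical $R$ absorb every sufficiently sparse $W$ with the right degrees, provided that $W\cup R$ has small codegrees?
\end{itemize}

\end{document}
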